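\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\Prob{{\mathbb P}}
\def\e{\varepsilon}
\def\vol{\mbox{\rm Vol}}
\def\I{{\mathcal I}_n}
\def\Lh{{\mathcal L}_n}
\def\BP{{\mathcal{BP}}_k^n}
\def\dovr{d_{\rm ovr}}
\def\dbm{d_{\rm BM}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Converse slicing and stability theorems]
{Converse slicing and stability theorems for arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a convex body satisfies the hyperplane inequality for arbitrary
measures in all positions only if it lies in an intersection body of comparable
volume. For an origin-symmetric convex body $K$ in $\R^n,$ let $S(K)$ be the least
constant such that
$$\mu(TK)\le S(K)\max_{\xi\in S^{n-1}}\mu(TK\cap\xi^\bot)\ \vol_n(TK)^{1/n}$$
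for all invertible linear maps $T$ and all measures $\mu$ with even continuous
density. It is known that $S(K)$ is at most twice the outer volume ratio distance
from $K$ to the class of intersection bodies. We prove that it is at least $1/15$
of this distance, for every $K$ and every $n.$ In codimension $k$ the corresponding
distance can exceed the slicing constant by a factor of order $\sqrt k,$ and by no
more. We also prove that, for each $K,$ the best constant in the isomorphic
Busemann-Petty problem for measures is equivalent to the Banach-Mazur distance from
$K$ to intersection bodies. This gives a stability inequality for every symmetric
convex body in which both constants are optimal up to absolute factors.
\end{abstract}
\maketitle

\section{Introduction}

In 1956 Busemann and Petty \cite{BP} asked whether, for origin-symmetric convex
bodies $K$ and $L$ in $\R^n,$ the inequalities
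$$\vol_{n-1}(K\cap\xi^\bot)\le\vol_{n-1}(L\cap\xi^\bot),\qquad \xi\in S^{n-1},$$
force $\vol_n(K)\le\vol_n(L).$ They do for $n\le4$ and they do not for $n\ge5;$ the
history is told in \cite{G,K2}. The key to the solution was Lutwak's class $\I$ of
intersection bodies \cite{Lu}. For sections of codimension $k$ the same role is
played by Zhang's class $\BP$ of generalized $k$-intersection bodies \cite{Zh};
both classes are defined in Section 2. The lower dimensional problem has a negative
answer for sections of dimension at least four \cite{BZ}. Lin, Liu and Xiong
\cite{LLX} recently gave an affirmative answer for sections of dimension two and
three.

Zvavitch \cite{Zv} extended the solution of the original problem from volume to
other measures. In what follows, a {\it measure} $\mu$ on $\R^n$ has an even
continuous non-negative density, and $\mu(K\cap H)$ is the integral of the density
over $K\cap H$ with respect to Lebesgue measure on the subspace $H.$ Koldobsky
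\cite{K3} for $k=1,$ and Koldobsky and Ma \cite{KM} for $1<k<n,$ proved the
following stability theorem. If $K\in\BP,$ $L$ is an origin-symmetric star body, and
$\mu(K\cap H)\le\mu(L\cap H)+\e$ for all $H$ in the Grassmannian $G(n,n-k),$ then
\begin{equation}\label{km}
\mu(K)\le\mu(L)+\frac n{n-k}\,c_{n,k}\,\vol_n(K)^{k/n}\e,
\end{equation}
where $c_{n,k}=|B_2^n|^{(n-k)/n}/|B_2^{n-k}|<1.$

When $L$ shrinks to the origin, (\ref{km}) becomes a slicing inequality. For an
arbitrary origin-symmetric convex body $K,$ let $s_k(K)$ be the least $s$ such that
\begin{equation}\label{slice}
\mu(K)\le s^k\max_{H\in G(n,n-k)}\mu(K\cap H)\ \vol_n(K)^{k/n}
\end{equation}
for all measures $\mu.$ This number depends on the position of $K,$ so we put
$$S_k(K)=\sup_{T\in GL_n}s_k(TK),\qquad S(K)=S_1(K).$$
If $\mu$ is volume and $k=1,$ then (\ref{slice}) holds with an absolute constant.
This was Bourgain's hyperplane problem \cite{Bo}, solved by Klartag and Lehec
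\cite{KLe}. For general measures the constant does depend on the body. Given a
linearly invariant class $\Omega$ of star bodies, write
\begin{align*}
\dovr(K,\Omega)&=\inf\big\{(\vol_n(D)/\vol_n(K))^{1/n}:\ K\subset D,\ D\in\Omega\big\},\\
\dbm(K,\Omega)&=\inf\big\{a:\ K\subset D\subset aK,\ D\in\Omega\big\}.
\end{align*}
Koldobsky \cite{K4} deduced from stability that
\begin{equation}\label{upper}
S_k(K)\le2\,\dovr(K,\BP).
\end{equation}
This bounds $S(K)$ by an absolute constant for unconditional bodies and for polars
of bodies with bounded volume ratio, and by $O(\sqrt n)$ in general. Klartag and
Koldobsky \cite{KlK} showed that no absolute constant works for all bodies. Klartag
and Livshyts \cite{KLi} then found random polytopes for which the order $\sqrt n$
is attained.

These results settle the worst case. They do not say what the constant is for a
given body, or whether a body far from intersection bodies can satisfy
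(\ref{slice}) for some other reason. We prove that for hyperplanes the estimate
(\ref{upper}) can always be reversed. Let $\Lh\subset\I$ be the class of unit balls
of $n$-dimensional subspaces of $L_{1/2},$ and let
\begin{equation}\label{defr}
r(K)=\sup_{T,\,m}\ \min_{\xi\in S^{n-1}}
\left(\int_K|\ip{Tx}{\xi}|^{1/2}\,dm(x)\right)^2,
\end{equation}
where $|\det T|=1$ and $m$ is any Borel probability on $K.$

\begin{thm}\label{main}
For every $n\ge2$ and every origin-symmetric convex body $K$ in $\R^n,$
$$\frac12S(K)\le\dovr(K,\I)\le\dovr(K,\Lh)\le
\frac{e^2\,r(K)}{\vol_n(K)^{1/n}}\le15\,S(K).$$
\end{thm}

Thus a linearly invariant family of symmetric convex bodies satisfies the hyperplane
inequality for all measures with a uniform constant if and only if its members are
contained in intersection bodies with uniformly bounded volume ratio. Formula
(\ref{defr}) computes the constant up to an absolute factor.

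\smallbreak
For sections of lower dimensions the answer is different. Below, $c$ and $C$ denote
positive absolute constants whose values may change from line to line.

\begin{thm}\label{lower}
For $1\le k<n$ and every origin-symmetric convex body $K$ in $\R^n,$
$$\frac12S_k(K)\le\dovr(K,\BP)\le\dovr(K,\I)\le C\sqrt k\,S_k(K).$$
The factor $\sqrt k$ is optimal. For every $k$ there is an origin-symmetric convex
body $K$ in $\R^n,$ $n=2k^2,$ such that
$$S_k(K)\le C\qquad\text{and}\qquad\dovr(K,\BP)\ge c\sqrt k.$$
\end{thm}

So in large codimension there are slicing inequalities which cannot be obtained from
(\ref{upper}). We do not know a distance that is equivalent to $S_k(K)$ with
constants independent of $k.$

\smallbreak
We now return to the comparison of two bodies. Let $B(K)$ be the least $b$ such
that, for all measures $\mu$ and all origin-symmetric convex bodies $L,$ the
inequalities
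$$\mu(K\cap\xi^\bot)\le\mu(L\cap\xi^\bot),\qquad\xi\in S^{n-1},$$
imply $\mu(K)\le b\,\mu(L).$ Koldobsky and Zvavitch proved in \cite{KZ1} that
$B(K)\le\dbm(K,\I)\le\sqrt n,$ and in \cite{KZ2} that $\sqrt n$ is the correct order
in the worst case. Their upper estimate is also sharp for each individual body.

\begin{thm}\label{comp}
For every $n\ge2$ and every origin-symmetric convex body $K$ in $\R^n,$
$$B(K)\le\dbm(K,\I)\le\dbm(K,\Lh)\le C\,B(K).$$
\end{thm}

In particular, $B$ is bounded on the unit balls of the finite dimensional subspaces
of a Banach space exactly when these subspaces embed uniformly in $L_{1/2}.$
Combining Theorems \ref{main} and \ref{comp}, we get the optimal form of the
hyperplane case of (\ref{km}) for an arbitrary symmetric convex body.

\begin{cor}\label{stab}
Let $K$ be an origin-symmetric convex body and $L$ an origin-symmetric star body in
$\R^n,$ and let $\e\ge0.$ If $\mu(K\cap\xi^\bot)\le\mu(L\cap\xi^\bot)+\e$ for all
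$\xi\in S^{n-1},$ then
\begin{equation}\label{stabineq}
\mu(K)\le a\,\mu(L)+b\,\vol_n(K)^{1/n}\e
\end{equation}
with $a=C\,\dbm(K,\I)$ and $b=C\,\dovr(K,\I).$

Conversely, suppose that this implication holds with some $a$ and $b$ for all linear
images of $K,$ all origin-symmetric convex bodies $L,$ and all $\mu$ and $\e.$ Then
$a\ge c\,\dbm(K,\I)$ and $b\ge c\,\dovr(K,\I).$
\end{cor}

Several ingredients of the proofs come from the local theory of Banach spaces.
Stable random variables of index less than one are a standard tool of the
Maurey-Nikishin theory \cite{Ma}. Kalton and Koldobsky \cite{KK} proved that convex
intersection bodies are uniformly isomorphic to unit balls of subspaces of $L_p$
for each fixed $p<1.$ The equivalence of the two distances in Theorem \ref{comp} is
a form of their theorem, and the separation argument that starts its proof is that
of Lindenstrauss and Pe\l czy\'nski \cite{LP}. Lemma \ref{position} below is an
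extremal position argument in the manner of John and Lewis \cite{Le}, followed by
Ball's volume estimate \cite{Ba1}. For exponent $1$ in place of $1/2,$ related
dualities for volume ratios appear in \cite{Ba2,GMP}.

\smallbreak
We finish with two examples. First let $K=B_q^n,$ $2\le q\le\infty.$ Its outer
volume ratio is bounded, so $S(K)\le C.$ Let $m$ be uniform on
$n^{-1/q}\{-1,1\}^n$ and let $m'$ be uniform on the standard basis. The Khinchin and
H\"older inequalities give, for all $\xi,$
$$\int|\ip x\xi|^{1/2}dm(x)\ge
c\,\big(n^{1/2-1/q}\big)^{1/2}\int|\ip y\xi|^{1/2}dm'(y).$$
Integrating in $\xi,$ we may replace $|\ip\cdot\xi|$ by the Minkowski functional of
any $D\in\Lh.$ Both $m$ and $m'$ live on $\partial K,$ so
$\dbm(K,\Lh)\ge c\,n^{1/2-1/q}.$ Comparison with a Euclidean ball gives the matching
upper bound. Hence $B(B_q^n)$ has order $n^{1/2-1/q},$ and the cube already attains
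the order $\sqrt n.$

Next let $K$ be the unit ball of the Schatten class $S_p,$ $1\le p\le2,$ of real
$N\times N$ matrices, so that $n=N^2.$ Then $\vol_n(K)^{1/n}$ has order
$N^{-1/2-1/p}$ \cite{SR}. Let $m$ be the law of $u\otimes v,$ where $u$ and $v$ are
independent and uniform on $N^{-1/2}\{-1,1\}^N.$ Two applications of the
Khinchin-Kahane inequality give $r(K)\ge c/N.$ On the other hand, $K$ lies in the
Hilbert-Schmidt unit ball, for which the $n$-th root of the volume has order $1/N.$
By Theorem \ref{main}, $S(K)$ has order $N^{1/p-1/2}.$ For the trace class this is
$n^{1/4}.$

\section{Slicing}

A {\it star body} $D$ is a compact set whose Minkowski functional
$\|x\|_D=\min\{t\ge0:\ x\in tD\}$ is continuous and vanishes only at the origin, and
which equals $\{x:\|x\|_D\le1\}.$ An origin-symmetric star body $D$ belongs to $\BP$
if there is a finite positive Borel measure $\nu_D$ on $G(n,n-k)$ such that
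$$\int_{S^{n-1}}\|\theta\|_D^{-k}\psi(\theta)\,d\theta
=\int_{G(n,n-k)}\left(\int_{S^{n-1}\cap H}\psi\right)d\nu_D(H)$$
for all $\psi\in C(S^{n-1}).$ For $k=1$ this is the class $\I.$ A star body belongs
to $\Lh$ if
$$\|x\|_D^{1/2}=\int_{S^{n-1}}|\ip x\xi|^{1/2}\,d\nu(\xi)$$
for some finite positive Borel measure $\nu.$ We use the following known facts.
\begin{itemize}
\item[(a)] $\Lh\subset\I$ \cite{K1}, and $\I\subset\BP$ \cite{GZ}.
\item[(b)] $\BP$ is the closure, under uniform convergence of radial functions, of
the bodies with $\|x\|_D^{-k}=\sum_j\|x\|_{\mathcal E_j}^{-k},$ where the sum is
finite and the $\mathcal E_j$ are centered ellipsoids \cite{GZ,Mi}. In particular,
$\BP$ is linearly invariant.
\item[(c)] If $n=2k,$ then $\dovr(K,\BP)\le C$ for every origin-symmetric convex
body $K$ \cite{KPZ}.
\item[(d)] In every dimension $n\ge2$ there is an origin-symmetric convex body with
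$S(K)\ge c\sqrt n$ \cite{KLi}.
\end{itemize}

Let $D\in\BP.$ In polar coordinates, the definition gives
\begin{equation}\label{crofton}
\int_M\|x\|_D^{-k}\,d\mu(x)=\int_{G(n,n-k)}\mu(M\cap H)\,d\nu_D(H)
\end{equation}
for every star body $M$ and every measure $\mu.$ Taking $\psi=1$ and using H\"older's
inequality, as in \cite{KM}, we get
\begin{equation}\label{mass}
\nu_D(G(n,n-k))\le\frac n{n-k}\,c_{n,k}\vol_n(D)^{k/n}\le2^k\,\vol_n(D)^{k/n}.
\end{equation}
If $K\subset D,$ then $\|x\|_D^{-k}\ge1$ on $K.$ So (\ref{crofton}) and (\ref{mass})
yield (\ref{upper}).

We also need two standard tools. The first is the Hahn-Banach theorem in this form:
\begin{itemize}
\item[(e)] If $Z$ is a compact metric space and a non-empty convex set
$\mathcal V\subset C(Z)$ contains no strictly positive function, then there is a
probability $\nu$ on $Z$ with $\int v\,d\nu\le0$ for all $v\in\mathcal V.$
\end{itemize}
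The second is the Brascamp-Lieb inequality. Let $\nu$ be a probability on $S^{n-1}$
with $\int\xi\otimes\xi\,d\nu=\frac1n\,{\rm Id},$ and let $u\ge0$ be continuous on
$\R.$ Then
\begin{equation}\label{bl}
\int_{\R^n}\exp\left(-n\int u(\ip x\xi)\,d\nu(\xi)\right)dx
\le\left(\int_\R e^{-u(t)}dt\right)^n.
\end{equation}
For finitely supported $\nu$ see \cite{Ba1}. Any other $\nu$ is a weak limit of
finitely supported probabilities with the same second moments (apply
Carath\'eodory's theorem on each cell of a fine partition), so the general case
follows from Fatou's lemma.

From now on $K$ is an origin-symmetric convex body. For a probability $m$ on $K$ put
$$F_m(\xi)=\int_K|\ip x\xi|^{1/2}\,dm(x).$$
Let $g$ be a standard Gaussian variable, and let $p_0=\Prob(|g|\ge1)>0.317.$ The next
lemma produces the measures that we test on.

\begin{lem}\label{stable}
Let $m$ be a finitely supported probability on $K$ with $F_m>0$ on $S^{n-1}.$ There
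is a random vector $X$ in $\R^n$ with a continuous density $\phi$ such that
\begin{itemize}
\item[(i)] $|\E e^{i\ip X\xi}|=e^{-F_m(\xi)}$ for all $\xi\in\R^n;$
\item[(ii)] $\Prob(X\in tK)\ge\Prob(|g|\ge t^{-1/2})$ for all $t>0;$
\item[(iii)] for all $1\le k<n,$ $H\in G(n,n-k)$ and $z\in\R^n,$
$$\int_{H+z}\phi\le(2\pi)^{-k}\int_{H^\bot}e^{-F_m(\xi)}\,d\xi.$$
\end{itemize}
In particular, for $\xi\in S^{n-1}$ and $z\in\R^n,$
\begin{equation}\label{hyp}
\int_{\xi^\bot+z}\phi\le\frac2{\pi F_m(\xi)^2}.
\end{equation}
\end{lem}

\begin{proof}
The variable $g^{-2}$ has the L\'evy distribution. Thus $\E e^{-sg^{-2}}=e^{-\sqrt{2s}}$
when ${\rm Re}\,s\ge0,$ and so $|\E e^{itg^{-2}}|=e^{-\sqrt{|t|}}$ for real $t.$ Write
$m=\sum_jw_j\delta_{x_j},$ take independent copies $g_j$ of $g,$ and put
$$X=\sum_jw_j^2\,g_j^{-2}\,x_j.$$
Independence gives (i). By the triangle inequality,
$\|X\|_K\le\sum_jw_j^2g_j^{-2}.$ This sum has Laplace transform
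$\prod_je^{-w_j\sqrt{2s}}=e^{-\sqrt{2s}},$ so it is distributed as $g^{-2}.$ This
proves (ii).

The function in (i) is integrable, so $X$ has a continuous density $\phi.$ By Fourier
inversion in $H^\bot,$ the bound (iii) holds for almost every $z\in H^\bot.$ Its
left-hand side is lower semicontinuous in $z$ by Fatou's lemma, so it holds for
every $z.$ Finally, (\ref{hyp}) follows from $\int_\R e^{-\sqrt{|t|}}dt=4.$
\end{proof}

The even function $\phi_e(x)=(\phi(x)+\phi(-x))/2$ has the same integrals as $\phi$
over origin-symmetric sets and over subspaces. So it can be used as a density in
(\ref{slice}).

\begin{lem}\label{position}
The supremum in (\ref{defr}) is positive and is attained. There is $D\in\Lh$ such
that $K\subset D$ and $\vol_n(D)^{1/n}\le e^2r(K).$
\end{lem}

\begin{proof}
The minimum in (\ref{defr}) is positive when $m$ is the uniform probability on $K.$
It is upper semicontinuous in $(T,m),$ where $m$ carries the weak topology. It is
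also at most $\max_{x\in K}|x|$ times the least singular value of $T,$ so we may
restrict $T$ to a compact set. Hence the supremum is attained.

Replace $K$ by its image under an optimal $T,$ and write $r=r(K).$ There is now a
probability $m$ on $K$ with $\min_{S^{n-1}}F_m=\sqrt r.$ Let $Z\subset S^{n-1}$ be
the set where this minimum is attained.

Take any probability $m'$ on $K$ and any symmetric matrix $A$ with trace zero.
Consider in (\ref{defr}) the map $e^{-tA}$ and the probability $m_t=(1-t)m+tm'.$ At
the unit vector $e^{tA}\xi/|e^{tA}\xi|,$ where $\xi\in S^{n-1},$ the integral in
(\ref{defr}) equals
$$\frac{F_{m_t}(\xi)}{|e^{tA}\xi|^{1/2}}
=F_m(\xi)+t\Big(F_{m'}(\xi)-F_m(\xi)-\frac12F_m(\xi)\ip{A\xi}\xi\Big)+O(t^2),$$
uniformly in $\xi.$ Suppose that the coefficient of $t$ is positive on $Z.$ Then it
is bounded away from zero on a neighborhood of $Z,$ while outside this neighborhood
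$F_m-\sqrt r$ is bounded away from zero. For small $t>0$ the minimum would then
exceed $\sqrt r,$ which is impossible.

Therefore the convex set of functions
$$F_{m'}(\xi)-\sqrt r-\frac{\sqrt r}2\ip{A\xi}\xi,\qquad\xi\in Z,$$
contains no strictly positive function. Let $\nu$ be the probability given by (e).
Since $A$ ranges over a linear space, $\int\ip{A\xi}\xi\,d\nu=0$ for all such $A.$
This means that $\int\xi\otimes\xi\,d\nu=\frac1n\,{\rm Id}.$ Taking $m'=\delta_x$ we
get
$$\int|\ip x\xi|^{1/2}\,d\nu(\xi)\le\sqrt r,\qquad x\in K.$$

Define $D\in\Lh$ by $\|x\|_D^{1/2}=r^{-1/2}\int|\ip x\xi|^{1/2}d\nu(\xi).$ It is a
star body because the support of $\nu$ spans $\R^n,$ and it contains $K.$ By
(\ref{bl}) with $u(t)=|t|^{1/2}/(n\sqrt r),$
$$(2n)!\,\vol_n(D)=\int_{\R^n}e^{-\|x\|_D^{1/2}}dx\le(4n^2r)^n.$$
Since $(2n)!\ge(4n^2/e^2)^n,$ we get $\vol_n(D)^{1/n}\le e^2r.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
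The first inequality is (\ref{upper}), the second follows from (a), and the third
from Lemma \ref{position}. To prove the last one, we may assume that the supremum in
(\ref{defr}) is attained at $T={\rm Id}.$ Fix $0<r<r(K).$ The function
$|\ip x\xi|^{1/2}$ is uniformly continuous on $K\times S^{n-1},$ so there is a
finitely supported probability $m$ on $K$ with
\begin{equation}\label{spread}
F_m(\xi)\ge\sqrt{r|\xi|},\qquad\xi\in\R^n.
\end{equation}
Take $\phi$ from Lemma \ref{stable}, and let $\mu$ have density $\phi_e.$ Then
$\mu(K)\ge p_0$ by (ii), and $\mu(K\cap\xi^\bot)\le2/(\pi r)$ for all $\xi$ by
(\ref{hyp}). Hence
$$p_0\le S(K)\,\frac2{\pi r}\,\vol_n(K)^{1/n}.$$
Let $r\to r(K)$ and note that $2e^2/(\pi p_0)<15.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
The first two inequalities follow from (\ref{upper}) and (a). For the third, keep the
position of $K,$ the number $r$ and the measure $\mu$ from the previous proof. By
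(iii) and (\ref{spread}), for every $H\in G(n,n-k),$
$$\mu(H)\le(2\pi)^{-k}\int_{\R^k}e^{-\sqrt{r|\xi|}}d\xi
=\frac{|B_2^k|\,(2k)!}{(2\pi r)^k}\le\left(\frac{Ck^{3/2}}r\right)^k.$$
By (ii),
$$\mu(k^{-1}K)\ge\Prob(|g|\ge\sqrt k)\ge\sqrt{2/\pi}\,e^{-(\sqrt k+1)^2/2}\ge e^{-3k}.$$
Applying (\ref{slice}) to the body $k^{-1}K$ and taking $k$-th roots, we get
$$e^{-3}\le S_k(K)\,\frac{Ck^{3/2}}r\cdot\frac{\vol_n(K)^{1/n}}k.$$
Thus $r(K)\le C\sqrt k\,S_k(K)\vol_n(K)^{1/n},$ and Lemma \ref{position} gives the
third inequality.

We turn to the example. By (d) and Theorem \ref{main}, there are an origin-symmetric
convex body $K_0\subset\R^{2k}$ of volume $1$ and a finitely supported probability
$m$ on $K_0$ that satisfies (\ref{spread}) with $r=c\sqrt k.$ Let
$$K=K_0\times\dots\times K_0\subset\R^n,\qquad n=2k^2,$$
with $k$ factors. Then $\vol_n(K)=1.$

\smallbreak
First we show that $S_k(K)\le C.$ Let $|\det T|=1.$ Split the rows of $T^{-1}$ into
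$k$ blocks $M_1,\dots,M_k$ of size $2k\times n,$ so that $M_j(TK)=K_0.$ By Fischer's
determinant inequality, $1\le\prod_j\det(M_jM_j^*).$ Fix $j$ with
$\det(M_jM_j^*)\ge1,$ and let $E$ be the row space of $M_j.$ The orthogonal
projection $Q$ of $TK$ onto $E$ equals $(M_j|_E)^{-1}K_0.$ So $Q$ is a linear image of
$K_0,$ and $\vol_{2k}(Q)\le1.$

It is enough to prove (\ref{slice}) for $TK$ when the density of $\mu$ has compact
support in the interior of $TK,$ since any density is an increasing limit of such
densities there. The projection $\tilde\mu$ of $\mu$ onto $E$ then has an even
continuous density supported in $Q.$ If $H'\subset E$ has codimension $k$ in $E,$ then
$H=H'\oplus E^\bot$ has codimension $k$ in $\R^n,$ and
$\tilde\mu(Q\cap H')=\mu(TK\cap H).$ Therefore
$$\mu(TK)=\tilde\mu(Q)\le S_k(K_0)^k\max_{H\in G(n,n-k)}\mu(TK\cap H).$$
So $S_k(K)\le S_k(K_0),$ and this is at most $C$ by (\ref{upper}) and (c).

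\smallbreak
Now let $D\in\BP$ contain $K.$ Let $X=(X_1,\dots,X_k),$ where the $X_j$ are independent
copies of the vector that Lemma \ref{stable} assigns to $K_0$ and $m.$ Then
\begin{equation}\label{below}
\E\|X\|_D^{-k}\ge\Prob(X\in K)\ge p_0^k.
\end{equation}
We compare $X$ with a mixture of Gaussian vectors. By Bernstein's theorem there is a
random variable $R>0$ with $\E e^{-R^2s^2/2}=e^{-\sqrt{|s|}}$ for all real $s.$
Integration in $s$ gives $\sqrt{2\pi}\,\E R^{-1}=4.$ Let
$$Y=(rR_1G_1,\dots,rR_kG_k),$$
where the $R_j$ are copies of $R,$ the $G_j$ are standard Gaussian vectors in
$\R^{2k},$ and all of them are independent. By (i) and (\ref{spread}),
$$|\E e^{i\ip X\xi}|\le\prod_{j=1}^ke^{-\sqrt{r|\xi_j|}}=\E e^{i\ip Y\xi},
\qquad\xi=(\xi_1,\dots,\xi_k).$$
For an ellipsoid $\mathcal E$ and $t>0,$ the function
$\exp(-t^2\|x\|_{\mathcal E}^2)$ is the Fourier transform of a probability. Hence its
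expectation at $X$ is at most its expectation at $Y.$ Integrating against
$t^{k-1}dt,$ we get $\E\|X\|_{\mathcal E}^{-k}\le\E\|Y\|_{\mathcal E}^{-k}.$ This
inequality passes to sums and to uniform limits of radial functions. By (b),
\begin{equation}\label{middle}
\E\|X\|_D^{-k}\le\E\|Y\|_D^{-k}.
\end{equation}

If a random vector $V$ has density at most $\Delta,$ then
$\Prob(\|V\|_D\le t)\le\min\{1,\Delta\vol_n(D)t^n\}.$ Integrating against
$kt^{-k-1}dt$ gives
$$\E\|V\|_D^{-k}\le\frac n{n-k}\big(\Delta\vol_n(D)\big)^{k/n}.$$
Conditionally on $R_1,\dots,R_k,$ the density of $Y$ is at most
$\Delta=(2\pi r^2)^{-n/2}\prod_jR_j^{-2k}.$ Since $n=2k^2,$ we have
$\Delta^{k/n}=\prod_j(\sqrt{2\pi}\,rR_j)^{-1}$ and $n/(n-k)\le2.$ Thus
$$\E\|Y\|_D^{-k}\le2\,\vol_n(D)^{k/n}\left(\frac2{\pi r}\right)^k.$$
Together with (\ref{below}) and (\ref{middle}), this gives
$\vol_n(D)^{1/n}\ge\pi p_0r/4\ge c\sqrt k.$
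\end{proof}

\section{Stability}

The upper estimates in Theorem \ref{comp} and Corollary \ref{stab} rest on the
following lemma, which combines the arguments of \cite{K3,KM} and \cite{KZ1}.

\begin{lem}\label{sandwich}
Let $D\in\I$ and $K\subset D\subset aK.$ Let $L$ be an origin-symmetric star body. If
$\mu(K\cap\xi^\bot)\le\mu(L\cap\xi^\bot)+\e$ for all $\xi\in S^{n-1},$ then
$$\mu(K)\le a\,\mu(L)+2\,\vol_n(D)^{1/n}\e.$$
\end{lem}

\begin{proof}
Integrate the hypothesis against $\nu_D,$ use (\ref{crofton}) and (\ref{mass}), and
cancel the integral over $K\cap L.$ We get
$$\int_{K\setminus L}\|x\|_D^{-1}d\mu\le
\int_{L\setminus K}\|x\|_D^{-1}d\mu+2\,\vol_n(D)^{1/n}\e.$$
The integrand is at least $1$ on $K$ and at most $a$ outside $K.$ Hence
$\mu(K\setminus L)\le a\,\mu(L\setminus K)+2\,\vol_n(D)^{1/n}\e.$ Add $\mu(K\cap L)$ to
both sides and use $a\ge1.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
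The first inequality is Lemma \ref{sandwich} with $\e=0,$ and the second follows from
(a). Taking $L=K$ shows that $B(K)\ge1.$ So for the third inequality it is enough to
prove that
$$2\cdot10^5\le a<\dbm(K,\Lh)\qquad\text{implies}\qquad B(K)\ge a/120000.$$

We claim that there are finitely supported probabilities $m$ and $m'$ on $\partial K$
such that
\begin{equation}\label{dom}
F_m(\xi)>\sqrt a\,F_{m'}(\xi),\qquad\xi\in S^{n-1}.
\end{equation}
If not, apply (e) to the convex set of functions $F_m-\sqrt aF_{m'}.$ We get a
probability $\nu$ on $S^{n-1}$ such that $N(x)=\int|\ip x\xi|^{1/2}d\nu(\xi)$ satisfies
$$\max_{\partial K}N\le\sqrt a\,\min_{\partial K}N.$$
The maximum is positive. So $D=\{N\le\max_{\partial K}N\}$ belongs to $\Lh,$ and
$K\subset D\subset aK.$ This contradicts the choice of $a.$

Put $h=F_m^2,$ and take $X$ and $\phi$ from Lemma \ref{stable} for this $m.$ Let $y$ and
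$y'$ be independent points with law $m'.$ By (\ref{dom}) and Markov's inequality,
\begin{equation}\label{markov}
\Prob\big(|\ip y\xi|>400\,h(\xi)/a\big)\le\frac1{20},\qquad\xi\in\R^n.
\end{equation}
Fix $\xi_0\in S^{n-1},$ put $\tau=400\,h(\xi_0)/a,$ and define
$$L=\{x\in30K:\ |\ip x{\xi_0}|\le30\tau\}.$$
The measure will have two parts. One lies in $K\setminus L$ and has large mass. The
other lies in $L\setminus K,$ has small mass, and has larger sections.

\smallbreak
By (\ref{hyp}), the density of $\ip X{\xi_0}$ is at most $2/(\pi h(\xi_0)).$ Therefore
$$\Prob(X\in L)\le60\tau\cdot\frac2{\pi h(\xi_0)}=\frac{48000}{\pi a}<0.1,$$
and $\Prob(X\in K\setminus L)>p_0-0.1>1/5.$ Choose an even continuous function
$0\le\chi\le1,$ supported in $K\setminus L,$ with $\int\chi\phi_e\ge1/5.$ The first part
of the density is $\chi\phi_e.$

\smallbreak
To build the second part, choose for each $y\in\partial K$ a vector $\eta_y$ with
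$\ip y{\eta_y}=1$ and $|\ip x{\eta_y}|\le1$ on $K.$ Then $h(\eta_y)\le1.$ Call the pair
$(y,y')$ {\it good} if
$$|\ip y{\xi_0}|\le\tau,\qquad|\ip{y'}{\xi_0}|\le\tau,\qquad
|\ip{y'}{\eta_y}|\le\frac12.$$
By (\ref{markov}) and independence, the pair is good with probability at least $17/20.$
For a good pair and $u=(u_1,u_2)\in\R^2,$
$$\|u_1y+u_2y'\|_K\ge\max\Big\{|u_1|-\frac{|u_2|}2,\ |u_2|-|u_1|\Big\}\ge\frac{|u|}5.$$
Indeed, if $M$ denotes the maximum, then $|u_1|\le3M$ and $|u_2|\le4M.$

Let $u$ be uniform on the annulus $10\le|u|\le20.$ Let $W$ have a continuous rotation
invariant density on $\R^n$ which is positive exactly on the open unit ball. Take
$u,$ $W$ and $(y,y')$ independent, and put
$$V=u_1y+u_2y'+\delta W,$$
where $\delta>0$ is so small that $\delta\le\tau$ and $\delta B_2^n\subset\frac12K.$ If
the pair is good, then $3/2\le\|V\|_K\le30$ and $|\ip V{\xi_0}|\le30\tau,$ so
$V\in L\setminus K.$ Let $\psi$ be the density of the law of $V$ restricted to the event
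that the pair is good. It is even and continuous, it is supported in $L\setminus K,$
and $\int\psi\le1.$

We estimate the sections of $\psi$ from below. Fix $\xi\in S^{n-1}$ and put
$v=(\ip y\xi,\ip{y'}\xi)\in\R^2.$ By (\ref{markov}), with probability at least $3/4$ the
pair is good and $|v|\le600\,h(\xi)/a.$ Condition on such a pair, and let $\rho$ be the
density at zero of
$$\ip V\xi=\ip uv+\delta\ip W\xi.$$

Suppose that $|v|\ge\delta.$ A line at distance at most $1$ from the origin meets the
annulus in a set of length at least $20,$ and the annulus has area $300\pi.$ So the
density of $\ip uv$ is at least $1/(15\pi|v|)$ on $[-\delta,\delta].$ Hence
\begin{equation}\label{rho}
\rho\ge\frac1{15\pi|v|}\ge\frac a{9000\,\pi h(\xi)}.
\end{equation}
Suppose that $|v|<\delta.$ Let $q$ be the density of a coordinate of $W;$ it is
continuous and positive on $(-1,1).$ Then
$$\rho=\delta^{-1}\,\E\,q\big(\ip uv/\delta\big)
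\ge\delta^{-1}\,\Prob\big(|u_1|\le\tfrac12\big)\min_{|t|\le1/2}q(t).$$
Since $\min_{S^{n-1}}h>0,$ we can fix $\delta$ so small that this is at least the
right-hand side of (\ref{rho}) for every $\xi.$ Averaging over the pairs, we obtain
\begin{equation}\label{psi}
\int_{\xi^\bot}\psi\ge\frac a{12000\,\pi h(\xi)},\qquad\xi\in S^{n-1}.
\end{equation}

\smallbreak
Let $\mu$ have density $\chi\phi_e+\frac{24000}a\,\psi.$ By (\ref{hyp}) and (\ref{psi}),
$$\mu(K\cap\xi^\bot)\le\frac2{\pi h(\xi)}\le\mu(L\cap\xi^\bot),\qquad\xi\in S^{n-1}.$$
At the same time $\mu(K)\ge1/5$ and $\mu(L)\le24000/a.$ Hence $B(K)\ge a/120000.$
\end{proof}

\begin{proof}[Proof of Corollary \ref{stab}]
By Theorems \ref{comp} and \ref{main}, there are $D_1,D_2\in\Lh,$ both containing $K,$
such that
$$D_1\subset C\,\dbm(K,\I)\,K,\qquad
\vol_n(D_2)^{1/n}\le C\,\dovr(K,\I)\,\vol_n(K)^{1/n}.$$
Define $D$ by
$$\|x\|_D^{1/2}=\frac12\big(\|x\|_{D_1}^{1/2}+\|x\|_{D_2}^{1/2}\big).$$
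Then $D\in\Lh\subset\I$ and $K\subset D\subset4D_1\cap4D_2.$ Lemma \ref{sandwich} now
gives (\ref{stabineq}).

For the converse, the case $\e=0$ shows that $a\ge B(K).$ Next take
$\e=\max_\xi\mu(TK\cap\xi^\bot)$ and let $L$ be a ball whose radius tends to zero. This
shows that $b\ge s_1(TK)$ for every $T,$ so $b\ge S(K).$ It remains to apply Theorems
\ref{comp} and \ref{main}.
\end{proof}

\end{document}
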